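# All-Time Convergence of Correlated-Gaussian Dynamics for Elliptic Flow and Molecule Formation at Arbitrary Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent time-dependent explicitly correlated Gaussian (TDECG) calculations reproduce the elliptic flow and molecule formation of up to six two-dimensional fermions [X.-Y. Gao *et al.*, arXiv:2606.01728]. Their convergence was checked numerically over a finite time window. Here we construct a cluster-adapted TDECG scheme for the same Hamiltonian and prove that its cloud shape converges for every even particle number, uniformly over the entire expansion. Its final velocity distribution and molecule yields converge as well. We also prove that a fixed number of correlated Gaussians represents the exact wavefunction to any given accuracy at all times, while the required number of Slater determinants grows without bound. For every even particle number, all atoms end up bound with strictly positive probability.

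*Introduction.—* A few strongly interacting fermions released from an anisotropic trap can expand like a fluid. The cloud inverts its aspect ratio and the atoms emerge as molecules [1]. Both effects are read off after a long time of flight, when the cloud is far larger than the molecules it contains.

Explicitly correlated Gaussians [2] are well suited to these two scales. Gao, Lee, Guan, and Yan [3] propagated them variationally and reproduced the measured aspect ratios. They demonstrated convergence numerically for $N\le6$ and $\omega t\le30$, and reached the long-time limit by a fit.

The standard error bounds for variational propagation accumulate a residual over time [4,5], so they do not by themselves control this limit. Expanding coordinates describe outgoing waves efficiently [6,7], but bound states shrink in them [6]. Bal [8] recently used scattering theory to obtain time-uniform convergence of splitting methods, which discretize time rather than the state space. Cluster bases go back to Wheeler [9], and Chandler and Gibson [10] proved convergence of scattering approximations built from cluster bound states. To our knowledge, no finite-dimensional variational propagation has been proved to converge uniformly in time for a fragmenting $N$-body system.

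In this Letter, we give such a scheme. It needs no knowledge of the bound states and no weak-coupling assumption. The proofs are in the companion paper below.

*Cluster-Adapted TDECG Framework.—* We set $\hbar=M=\omega=1$ and consider $N=2n$ spin-balanced fermions with coordinates $X=(\mathbf x,\mathbf y)\in\mathbb R^{2N}$. As in Ref. [3],

$$
H=-\tfrac12\Delta+\sum_{i\le n<j}V(r_{ij}),\qquad V(r)=-U_0e^{-r^2/2\sigma^2}+U_1e^{-r^2/8\sigma^2}. \tag{1}
$$

We assume $U_0>0$ and $U_0\ge4U_1\ge0$. This covers the values $(85.9,19.2)$, $(95.9,22.7)$, and $(104,25.8)$ used there. The initial state $\Psi_0$ is the ground state of $H_{\rm trap}=H+\frac12(\omega_x^2|\mathbf x|^2+\omega_y^2|\mathbf y|^2)$, and $\Psi(t)=e^{-itH}\Psi_0$. The root-mean-square widths per particle are $\delta r_{x/y}$ and $\delta p_{x/y}$.

Let $a$ be a partition of the particles into clusters. The orthogonal projector $\Pi_a$ replaces each position by the center of its cluster, and $\mathcal X_a$ is its range. We write $X_a=\Pi_aX$, $X^a=X-X_a$, and $T_a=-\frac12\Delta_{X_a}$. Let $Z_a\subset\mathcal X_a$ be the set where two cluster centers coincide.

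For an integer $L$, let $\mathcal E_a$ be the span of the functions

$$
p(X^a)\,q(X_a)\,e^{-|X|^2/2},\qquad \deg p,\ \deg q\le L, \tag{2}
$$

where $p,q$ are polynomials and the Fourier transform of $q\,e^{-|X_a|^2/2}$ vanishes on $Z_a$. The amplitude for two clusters to have equal velocities is therefore zero. This constraint makes the couplings between partitions integrable in time.

Let $\mathcal P$ be a family of partitions that is invariant under same-spin permutations and contains the one-cluster partition $o$. The variational space is

$$
\mathcal S_L(t)=\sum_{a\in\mathcal P}e^{-itT_a}\mathcal E_a . \tag{3}
$$

Each partition contributes one correlated Gaussian, with width matrix $1-\Pi_a+\Pi_a/(1+it)$, times at most $(L+1)^{2N}$ polynomial prefactors. All matrix elements are Gaussian integrals. The Lagrangian variational principle for the coefficients reads

$$
\psi_L(t)\in\mathcal S_L(t),\qquad (H-i\partial_t)\psi_L\perp\mathcal S_L(t). \tag{4}
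$$

The initial value is the orthogonal projection of $\Psi_0$. The solution is global, conserves the norm, and stays antisymmetric.

Fix any integer $K\ge K_0(N)$, with $K_0$ given in Sec. 4, and put $t_L=L^K$. We consider two schemes.

- The **fixed scheme** solves Eq. (4) for all $t\ge0$.
- The **pruned scheme** uses $\mathcal P=\{o\}$ and degree $L^{6K}$ for $t<t_L$. It then projects onto $\mathcal S_L(t_L)$, built from all partitions, and continues with Eq. (4).

*Results.—* In the exact state, the distribution of $X/t$ tends to a velocity distribution $\mu$. Atoms in one fragment share a velocity, so $\mu$ determines both the final cloud shape and the probability of each fragmentation pattern. We write

$$
\langle g\rangle_{\psi}(t)=\int g\Big(\frac X{1+t}\Big)|\psi(X,t)|^2dX .
$$

For the pruned scheme, set $w=0$. For the fixed scheme, let $w$ be the probability that the exact final state has a partition outside $\mathcal P$ or contains a bound state that is not rapidly decreasing [see Eq. (21)]. If $\mathcal P$ contains all partitions, then $w=0$ unless some cluster has an eigenvalue exactly at a breakup threshold.

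**Theorem 1.** *For every even $N$ and either scheme, the distribution of $X/t$ in $\psi_L(t)$ has a limit $\mu_L$. For every Lipschitz function $g$ with $|g|\le1$,*

$$
\limsup_{L\to\infty}\ \sup_{0\le t<t_L}\|\psi_L(t)-\Psi(t)\|\le2\sqrt w, \tag{5a}
$$

$$
\limsup_{L\to\infty}\ \sup_{0\le t<\infty}\big|\langle g\rangle_{\psi_L}(t)-\langle g\rangle_\Psi(t)\big|\le4\sqrt w, \tag{5b}
$$

$$
\limsup_{L\to\infty}\|\mu_L-\mu\|_1\le4\sqrt w, \tag{5c}
$$

*where $\|\cdot\|_1$ is the total variation norm.*

The pruned scheme thus converges with no assumption on the cluster spectrum, and its long-time and large-basis limits commute. Equation (5c) includes the yields of dimers and of any larger molecules.

To extract the aspect ratio, let $\mathcal R_{L,\Lambda}^2$ be the ratio of $\langle\min(|\mathbf x|^2,\Lambda)\rangle_{\psi_L}$ to $\langle\min(|\mathbf y|^2,\Lambda)\rangle_{\psi_L}$. When $w=0$,

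$$
\lim_{\Lambda\to\infty}\limsup_{L\to\infty}\ \sup_{t\ge0}\Big|\mathcal R_{L,\Lambda}(t)-\frac{\delta r_x(t)}{\delta r_y(t)}\Big|=0 . \tag{6}
$$

Next, we show that the ansatz of Ref. [3], which has no prefactors, need not grow with time. Let $\mathcal A$ be the antisymmetrizing projector, and let $\|f\|_t=\|f\|_{H^1}+\||X|f\|/(1+t)$.

**Theorem 2.** *For every even $N$ and $\epsilon>0$, there are a finite $N_b$ and states*

$$
\Phi(t)=\sum_{j=1}^{N_b}u_j(t)\,\mathcal A\,e^{-\mathbf x^TA_j(t)\mathbf x/2-\mathbf y^TB_j(t)\mathbf y/2}
$$

*with $\sup_{t\ge0}\|\Phi(t)-\Psi(t)\|_t\le\epsilon$. Every width matrix is either constant or of the form $(A^{-1}+it\Pi_a)^{-1}$.*

This norm controls $\delta p_{x/y}$, $\delta r_{x/y}/(1+t)$, and the aspect ratio, with no cutoff. Orbital expansions have no such property, because molecules form.

**Theorem 3.** *(a) For every even $N$, the final state contains no free atom with strictly positive probability.*

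*(b) Suppose a channel with $k$ fragments, none a single atom, is populated. There are $\epsilon_0,c>0$ such that, for all large $t$, approximating $\Psi(t)$ within $\epsilon_0$ in $L^2$ requires at least $ct^{2k}$ Slater determinants. The orbitals may be arbitrary time-dependent functions of definite spin.*

For the stream of $N/2$ dimers seen in Ref. [3], the bound is $ct^N$.

Finally, the symmetry of the basis shortens the factorial permutation sum, which Ref. [3] identifies as an obstacle to larger $N$.

**Proposition 4.** *Let $\mathcal P$ consist of $o$ and the partitions into atoms and opposite-spin pairs. The $(n!)^2$ permutations in each matrix element reduce to at most $e^{\pi\sqrt{2N}}$ distinct integrals.*

Between fully paired functions with $N=6,10,14$, there are $3,7,15$ integrals in place of $36$, $14\,400$, and $25\,401\,600$.

*Conclusion.—* Convergence of correlated-Gaussian expansion dynamics, previously observed for six particles over a finite time, now holds as a theorem for all even $N$ and all times.

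Theorem 1 concerns the schemes defined here, not the regularized nonlinear equations of Ref. [3]. We obtain no convergence rate for the trapped ground state, and the number of prefactors still grows rapidly with $N$. We report no simulations and no new values of the aspect ratio.

---

# Companion paper: Cluster-Adapted Correlated Gaussian Method for Fragmenting Fermion Systems

## 1. Introduction

This paper proves the statements of the Letter. Theorem 1 rests on two time ranges that overlap. The basis resolves the exact state up to $t_L$, and different partitions have already decoupled before that time.

Section 2 gives the formalism, and Sec. 3 treats the initial state and molecule formation. Section 4 proves the decoupling, and Sec. 5 proves convergence. Section 6 treats basis sizes and permutation sums. Constants $C$ never depend on $L$ or $t$.

## 2. General Formalism

### 2.1 Notation and quoted results

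We work in $L^2(\mathbb R^{2N})$. Decompose $H=H^a+T_a+I_a$, where $H^a$ is the internal Hamiltonian of the clusters and $I_a$ is their mutual interaction. Then

$$
(H-i\partial_t)\,e^{-itT_a}f=e^{-itT_a}(H^a-i\partial_t)f+I_a\,e^{-itT_a}f . \tag{7}
$$

The norms $\|f\|_{(m)}=\|(1+|X|^2-\Delta)^{m/2}f\|$ define the Schwartz topology. Let $f_L$ be the Hermite expansion of $f$, truncated at degree $L$ in both $X^a$ and $X_a$. The oscillator spectrum gives

$$
\|f-f_L\|_{(m)}\le CL^{-j/2}\|f\|_{(m+j)},\qquad \|f_L\|_{(m)}\le CL^{m/2}\|f_L\|. \tag{8}
$$

Multiplication by $V$ is bounded in these norms, so iterating the eigenvalue equation shows that $\Psi_0$ is Schwartz.

We use three published theorems, all valid for Schwartz pair potentials.

**(A) Asymptotic completeness** [11]. Let $\mathcal H_{\rm pp}(H^a)$ be the closed span of the eigenfunctions of $H^a$. There is a unitary map

$$
\Omega:\bigoplus_a\mathcal H_{\rm pp}(H^a)\otimes L^2(\mathcal X_a)\to L^2(\mathbb R^{2N})
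$$

that intertwines $\bigoplus_a(H^a+T_a)$ with $H$. With $F_a(t)=e^{-itH^a}F_a$,

$$
\Big\|e^{-itH}\Omega F-\sum_ae^{-itT_a}F_a(t)\Big\|\to0\qquad(t\to\infty). \tag{9}
$$

The distribution of $X/t$ converges weakly to the measure $\mu[F]$ defined below.

**(B) Polynomial growth** [12]. For even $m$,

$$
\|e^{-itH}f\|_{(m)}\le C_m(1+|t|)^m\|f\|_{(2m)} .
$$

The same bound holds for $H^a$ and $T_a$.

**(C) Decay of bound states** [13]. A cluster eigenfunction whose eigenvalue is not a threshold decays exponentially. By elliptic regularity it is then Schwartz.

From now on $F=\Omega^{-1}\Psi_0$, and a tilde denotes the unitary Fourier transform in $X_a$. For a family $c=(c_a)$, put $\|c\|^2=\sum_a\|c_a\|^2$. Let $\mu[c]$ be the sum over $a$ of the measures on $\mathcal X_a$ with densities $\int|\tilde c_a(X^a,v)|^2dX^a$.

The sets $\mathcal X_a\setminus Z_a$ are disjoint and carry the masses $\|c_a\|^2$. Unitary maps of the internal variables leave $\mu[c]$ unchanged, and Cauchy–Schwarz gives

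$$
\|\mu[c]-\mu[c']\|_1\le(\|c\|+\|c'\|)\,\|c-c'\| . \tag{10}
$$

### 2.2 The variational equation

The functions spanning Eq. (3) are analytic in $t$, with values in $H^2$. Their rank can therefore drop only at isolated times $t_*$. At such a time we define $\mathcal S_L(t_*)$ by continuation, as follows.

Take a subset that is a basis at generic times. Some combination of its members vanishes at $t_*$. Replace a member occurring in that combination by the combination divided by $t-t_*$. This lowers the order of the zero of the Gram determinant, so finitely many steps give an analytic frame near $t_*$. By continuity, its span contains all the original functions and is invariant under same-spin permutations.

The orthogonal projector $Q(t)$ onto $\mathcal S_L(t)$ is then smooth, and Eq. (4) is equivalent to

$$
\dot\psi_L=\big([\dot Q,Q]-iQHQ\big)\psi_L .
$$

The generator is bounded and anti-Hermitian, and it commutes with same-spin permutations. This gives global existence, norm conservation, and antisymmetry.

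Let $u(t)\in\mathcal S_L(t)$ be any $C^1$ path, and put $e=\psi_L-u$. Testing Eq. (4) with $e$ gives

$$
\partial_t\|e\|^2=2\,{\rm Re}\,\langle e,-i(H-i\partial_t)u\rangle .
$$

The standard stability estimate [4] follows:

$$
\|\psi_L(t)-u(t)\|\le\|\psi_L(0)-u(0)\|+\int_0^t\|(H-i\partial_s)u\|\,ds . \tag{11}
$$

## 3. Model System

### 3.1 Positivity and parity of the ground state

We adapt Lieb's spin-reflection positivity [14] to the double-Gaussian potential. Its Fourier transform,

$$
\hat V(\mathbf q)=-2\pi\sigma^2\big(U_0e^{-\sigma^2q^2/2}-4U_1e^{-2\sigma^2q^2}\big),
$$

is negative for $\mathbf q\ne0$.

Regard a fermionic wavefunction as the kernel of a Hilbert–Schmidt operator $W$ from the spin-down to the spin-up coordinates. Put $\rho_{\mathbf q}=\sum_{i=1}^ne^{i\mathbf q\cdot\mathbf r_i}$ and $d\nu=-\hat V\,d^2q/(2\pi)^2$. The Hamiltonian acts as

$$
W\mapsto hW+Wh-\int d\nu\ \rho_{\mathbf q}W\rho_{\mathbf q}^*, \tag{12}
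$$

where $h$ describes $n$ noninteracting identical fermions, with or without the trap. Every term of the Dyson series in the interaction maps positive operators to positive operators. Hence so do $e^{-\tau H}$ and $e^{-\tau H_{\rm trap}}$.

**Lemma 5.** *The trapped ground state is unique. Up to a phase, it is a positive operator $W_0$ with trivial kernel. It is even under $\mathbf x\to-\mathbf x$ and under $\mathbf y\to-\mathbf y$.*

*Proof.* Equation (12) commutes with $W\mapsto W^*$, so Hermitian operators span the ground space. Let $W=W_+-W_-$ be a Hermitian ground state, split into its positive and negative parts. With $S=e^{-\tau H_{\rm trap}}$,

$$
\langle|W|,S|W|\rangle-\langle W,SW\rangle=4\langle W_+,SW_-\rangle\ge0 .
$$

Thus $|W|$ and $W_\pm$ also lie in the ground space.

Now let $W\ge0$ be a ground state, and suppose $W\xi=0$. Then $\langle\xi,(SW)\xi\rangle=0$, so every Dyson term has zero expectation in $\xi$. The first two terms give

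$$
We^{-\tau h}\xi=0,\qquad We^{-(\tau-s)h}\rho_{\mathbf q}^*e^{-sh}\xi=0 .
$$

By continuity, the second identity holds for all $\mathbf q$ and $0\le s\le\tau$. Letting $\tau\to0$ gives $W\rho_{\mathbf q}^*\xi=0$. The projector onto $\ker W$ therefore commutes with $e^{-\tau h}$ and with every $\rho_{\mathbf q}$.

The $\rho_{\mathbf q}$ separate unordered configurations. They consequently generate the maximal abelian algebra of symmetric multiplication operators, and the projector is the indicator function of a symmetric set $Y$.

The kernel of $e^{-\tau h}$ must then vanish almost everywhere on $Y\times Y^c$. This kernel is a determinant of Mehler kernels, so it is real analytic and not identically zero. Hence $Y$ or $Y^c$ is null. Since $W\ne0$, we have $\ker W=\{0\}$.

For a Hermitian ground state, $W_+W_-=0$ now forces one part to vanish. Two positive injective operators cannot be orthogonal, which proves uniqueness. The reflections preserve positivity, so they fix $W_0$. ∎

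### 3.2 Molecule formation

Let $\Sigma_{p,q}$ be the bottom of the untrapped spectrum for $p$ spin-up and $q$ spin-down fermions. Since $\int V\le0$ and $V\ne0$, there is a dimer in two dimensions [15], and $\Sigma_{1,1}=-E_B<0$. Separating two groups of particles shows that $\Sigma$ is subadditive.

First, the spectral measure of $\Psi_0$ with respect to $H$ reaches down to $\Sigma_{n,n}$. Suppose it is supported in $[E,\infty)$. For $0\le W\le W_0$, positivity gives

$$
\langle W,e^{-\tau H}W\rangle\le\langle W_0,e^{-\tau H}W_0\rangle\le e^{-\tau E}\qquad(\tau>0).
$$

Every such $W$ thus has spectral support in $[E,\infty)$. They include $W_0^{1/2}|\xi\rangle\langle\xi|W_0^{1/2}$ for all unit vectors $\xi$, and these span a dense subspace by Lemma 5. Therefore $E\le\Sigma_{n,n}$.

Second, a free atom costs a finite energy. Take a normalized state of $n+(n-1)$ particles with Schmidt form $\sum_is_i|\xi_i\rangle\langle\eta_i|$. Compare it with the balanced states $\sum_is_i|\xi_i\rangle\langle\xi_i|$ and $\sum_is_i|\eta_i\rangle\langle\eta_i|$. Its kinetic energy is the mean of theirs. Its interaction energy is

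$$
-\int d\nu\sum_{i,j}s_is_j\langle\xi_i,\rho_{\mathbf q}\xi_j\rangle\overline{\langle\eta_i,\rho_{\mathbf q}\eta_j\rangle},
$$

which is at least the mean of theirs because $2\,{\rm Re}\,z\bar z'\le|z|^2+|z'|^2$. Hence

$$
\Sigma_{n,n-1}\ge\tfrac12(\Sigma_{n,n}+\Sigma_{n-1,n-1})\ge\Sigma_{n,n}+\tfrac12E_B . \tag{13}
$$

Each $F_a$ is antisymmetric in the same-spin particles of each cluster. By subadditivity, a channel containing a single atom has energy at least $\Sigma_{n,n-1}$. The intertwining property in (A) now gives

$$
{\rm Prob}(\text{no free atom})\ge\big\|\mathbf 1\big(H<\Sigma_{n,n}+\tfrac12E_B\big)\Psi_0\big\|^2>0 .
$$

This proves Theorem 3(a).

## 4. Decoupling of the Cluster Basis

### 4.1 Matrix elements at long times

Call a Schwartz function $f$ *$a$-admissible* if $\tilde f(X^a,v)=0$ for $v\in Z_a$. Elements of $\mathcal E_a$ are $a$-admissible, and so are their images under $H^a$. Write $\langle r\rangle=(1+|r|^2)^{1/2}$.

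**Lemma 6.** *There is $m=m(N)$ such that the following hold for $t\ge1$ and $a$-admissible $f$. If $a$ separates particles $i$ and $j$, then*

$$
\|\langle r_{ij}\rangle^{-3}e^{-itT_a}f\|\le Ct^{-2}\|f\|_{(m)} . \tag{14}
$$

*If $b\ne a$, $f'$ is $b$-admissible, and $g(X)$ is bounded, then*

$$
|\langle e^{-itT_a}f,\,g\,e^{-itT_b}f'\rangle|\le Ct^{-2}\|g\|_\infty\|f\|_{(m)}\|f'\|_{(m)} . \tag{15}
$$

*Proof.* If $a$ has $k$ clusters, the free propagator gives

$$
(e^{-itT_a}f)(X)=(it)^{-k}e^{i|X_a|^2/2t}\,\tilde f_t(X^a,X_a/t),\qquad f_t=e^{i|X_a|^2/2t}f . \tag{16}
$$

Each Schwartz seminorm of $f_t-f$ is at most $C/t$ times a seminorm of $f$.

Write $X_a=(\xi,\zeta)$. Here $\xi\in\mathbb R^2$ is the separation of the clusters containing $i$ and $j$, and $\zeta\in\mathbb R^{2k-2}$. Since $\tilde f$ vanishes at $\xi=0$, the mean value theorem yields

$$
|e^{-itT_a}f|\le C\|f\|_{(m)}\ t^{-k}\,\frac{1+|\xi|}{t}\,\langle X^a\rangle^{-N-2}\langle\zeta/t\rangle^{-N}
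$$

for a suitable $m$. Moreover, $1+|\xi|\le C\langle r_{ij}\rangle\langle X^a\rangle$.

Multiply by $\langle r_{ij}\rangle^{-3}$, square, and integrate. The $\xi$ integral is $\int\langle r\rangle^{-4}d^2r<\infty$, the $X^a$ integral converges, and the $\zeta$ integral is $Ct^{2k-2}$. The total power is $t^{-4}$, which proves Eq. (14).

If $a\ne b$, some pair $(i,j)$ is separated by one partition, say $a$, and joined by the other. Then $r_{ij}$ commutes with $T_b$. Inserting $\langle r_{ij}\rangle^{-3}\langle r_{ij}\rangle^{3}$ and applying Cauchy–Schwarz gives Eq. (15). ∎

Without the constraint on $Z_a$, this argument gives only the nonintegrable decay $t^{-1}$.

### 4.2 Freeze-out of the variational solution

For $c\in\bigoplus_{a\in\mathcal P}\mathcal E_a$, define $J(t)c=\sum_ae^{-itT_a}c_a$. Let $D$ be the direct sum of the compressions of $H^a$ to $\mathcal E_a$. It is Hermitian, with $\|D\|\le CL$. Because $\mathcal E_a$ is a tensor product, $D$ acts only on the internal factors.

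We have $|V(r)|\le C\langle r\rangle^{-3}$. Equations (7) and (8) and Lemma 6 therefore give

$$
\|J^*J-1\|+\|J^*(HJ-i\dot J)-D\|\le CL^pt^{-2} \tag{17}
$$

with $p=p(N)$. We enlarge $p$ finitely many times below, and then set $K_0=p+1$.

For $t\ge CL^p$, the map $J$ is nearly an isometry. We can write $\psi_L=Jc$ uniquely, with $\|c\|\le1+CL^pt^{-2}$. Equation (4) becomes $iJ^*J\dot c=J^*(HJ-i\dot J)c$, that is,

$$
i\dot c=[D+R(t)]\,c,\qquad \|R(t)\|\le CL^pt^{-2}. \tag{18}
$$

Thus $e^{itD}c(t)$ has a limit $c^+$ and lies within $CL^p/t$ of it. Put $\mu_L=\mu[c^+]$. Internal evolution does not change $\mu[\cdot]$, so Eq. (10) gives

$$
\|\mu_L-\mu[c(t)]\|_1\le CL^p/t . \tag{19}
$$

Now let $g$ be bounded and Lipschitz. In $\langle g\rangle_{\psi_L}$, the terms between different partitions are bounded by Eq. (15). By Eq. (16), the diagonal terms are

$$
\int g\Big(\frac{tv+X^a}{1+t}\Big)\big|\widetilde{(c_a)_t}(X^a,v)\big|^2\,dX^a\,dv .
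$$

Replace $(c_a)_t$ by $c_a$, and replace the argument of $g$ by $v$. By Eq. (8), the cost is at most $C_gL^p/t$. Hence

$$
\Big|\langle g\rangle_{\psi_L}(t)-\int g\,d\mu_L\Big|\le C_gL^p/t . \tag{20}
$$

So $\mu_L$ is the limiting velocity distribution. The right sides of Eqs. (19) and (20) tend to zero as $L\to\infty$, uniformly for $t\ge t_L$.

## 5. Convergence of the Real-Time Evolution

### 5.1 Fixed scheme

Let $\mathcal D$ be the span of the channel states $\phi\otimes\chi$, where $a\in\mathcal P$, $\phi$ is a Schwartz eigenfunction of $H^a$, and $\tilde\chi\in C_c^\infty(\mathcal X_a\setminus Z_a)$. The precise definition of $w$ is

$$
w={\rm dist}(F,\mathcal D)^2 . \tag{21}
$$

By (C), $w=0$ if $\mathcal P$ contains every partition and no cluster has a threshold eigenvalue.

Fix $F'\in\mathcal D$ and put $\eta=\|F-F'\|$. By Eq. (7), the function $\sum_ae^{-itT_a}F'_a(t)$ has the residual

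$$
\Xi(t)=\sum_aI_a\,e^{-itT_a}F'_a(t).
$$

Every Schwartz seminorm of $\Xi$ decays faster than any power of $t$. This is the usual Cook estimate. On the support of $\tilde\chi$, the relative cluster speeds exceed some $2\delta>0$. Where the relevant cluster separation is below $\delta t$, nonstationary phase makes $e^{-itT_a}\chi$ rapidly decreasing in $t+|X_a|$. Elsewhere, $V(r_{ij})\phi(X^a)$ supplies the decay in $t$.

By (B), the function

$$
z(t)=i\int_t^\infty e^{-i(t-s)H}\,\Xi(s)\,ds
$$

and its time derivative also decay rapidly in every seminorm. It satisfies $(H-i\partial_t)z=-\Xi$. Equation (9) then identifies the exact solution as

$$
e^{-itH}\Omega F'=\sum_{a\in\mathcal P}e^{-itT_a}b_a(t),\qquad b_a(t)=F'_a(t)+\delta_{ao}\,e^{itT_o}z(t). \tag{22}
$$

We next approximate $b_a$ within $\mathcal E_a$. For $\phi$ and $e^{itT_o}z$, use Hermite truncation, which is allowed because $Z_o$ is empty.

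For $\chi$, let $q_a(v)=\prod|\mathbf v_i-\mathbf v_j|^2$, with the product over pairs separated by $a$. The quotient $\tilde\chi/q_a$ is Schwartz. Truncate its Hermite series at degree $L-\deg q_a$ and multiply by $q_a$. The result vanishes on $Z_a$ and has degree at most $L$, a bound that the Fourier transform preserves.

By Eq. (8), we obtain $d_a(t)\in\mathcal E_a$ with

$$
\sup_{t\ge0}\big(\|d_a-b_a\|_{(2)}+\|\dot d_a-\dot b_a\|\big)\le C_jL^{-j}\quad\text{for every }j. \tag{23}
$$

Put $u=Jd$. Equations (7), (22), and (23) give, for all $t\ge0$,

$$
\|(H-i\partial_t)u\|\le C_jL^{-j},\qquad \|u-\Psi\|\le\eta+C_jL^{-j}.
$$

Also $\|\psi_L(0)-u(0)\|\le\|\Psi_0-u(0)\|$, because $\psi_L(0)$ is a projection. Taking $j>K$ in Eq. (11), we find

$$
\sup_{t\le t_L}\|\psi_L-u\|\le\eta+o(1).
$$

Letting $L\to\infty$ and then $\eta\downarrow\sqrt w$ proves Eq. (5a).

Since $z(t_L)\to0$, we also have, at $t=t_L$,

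$$
\|\psi_L-Jd\|\le\eta+o(1),\qquad \|d-F(t_L)\|\le\eta+o(1). \tag{24}
$$

Equation (17) turns this into $\|c(t_L)-F(t_L)\|\le2\eta+o(1)$. As $\mu[F(t_L)]=\mu$, Eqs. (10) and (19) prove Eq. (5c).

For $t<t_L$, Eq. (5b) follows from Eq. (5a). For $t\ge t_L$, it follows from Eqs. (20) and (5c), together with $\langle g\rangle_\Psi(t)\to\int g\,d\mu$.

### 5.2 Pruned scheme

Let $P$ project onto $\mathcal E_o$ of degree $L'=L^{6K}$. Put $f(t)=e^{-itH^o}\Psi_0$, so that $\Psi=e^{-itT_o}f$, and take $u=e^{-itT_o}Pf$. Equation (8) and (B) give

$$
\|(H-i\partial_t)u\|+\|u-\Psi\|=\|[H^o,1-P]f\|+\|(1-P)f\|\le C(1+t)^4/L' .
$$

By Eq. (11), the error before pruning is at most $Ct_L^5/L'=CL^{-K}$. This proves Eq. (5a) with $w=0$.

The approximation used in Sec. 5.1 applies to any Schwartz $\phi$. The projectors $P_a$ onto the nested spaces $\mathcal E_a$ therefore converge strongly to the identity as $L\to\infty$. The orbit $\{F_a(t)\}$ is precompact, because $F_a$ lies in the point spectral subspace of $H^a$. Hence $P_aF_a(t)\to F_a(t)$ uniformly in $t$. This step needs no decay of the bound states.

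Choose $d_a=P_aF_a(t_L)$. Equation (9) gives $\|J(t_L)d-\Psi(t_L)\|\to0$. Projecting $\psi_L$ onto $\mathcal S_L(t_L)$ cannot increase its distance from $Jd$. Thus Eq. (24) holds with $\eta=0$, and Eqs. (5b) and (5c) follow as before. This completes the proof of Theorem 1.

### 5.3 Aspect ratio

By (B), $\||X|^2\Psi(t)\|\le C(1+t)^2$. The cutoff $\Lambda$ therefore changes the exact scaled second moments by at most $C/\Lambda$, uniformly in $t$. The center of mass alone contributes

$$
\delta r_{x/y}^2\ge\frac{1+\omega_{x/y}^2t^2}{2N\omega_{x/y}},
$$

so the scaled moments stay away from zero. Equation (5b) now implies Eq. (6).

## 6. Basis Size and Permutation Sums

### 6.1 Gaussians without prefactors

Differentiating a centered Gaussian with respect to its width matrices generates every monomial of even degree in $\mathbf x$ and even degree in $\mathbf y$. The difference quotients converge in the Schwartz topology. Centered Gaussians therefore span a dense subspace of the Schwartz functions that are even under both reflections.

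By Lemma 5 and (A), each $F_a$ has these parities and belongs to $H^2$. Decompose $F_a=\sum_EF_{a,E}$ over the eigenvalues of $H^a$. The sum is orthogonal in the graph norm of $H^a+T_a$, which is equivalent to the $H^2$ norm.

Given $0<\delta\le1$, we can thus choose finitely many finite Gaussian sums $G_{a,E}$ with

$$
\sup_t\sum_a\Big\|\sum_Ee^{-iEt}G_{a,E}-F_a(t)\Big\|_{H^2}\le\delta .
$$

Let $\Phi=\sum_{a,E}e^{-iEt}e^{-itT_a}G_{a,E}$ and $e=\Phi-\Psi$. Fourier transformation shows that $e^{-itT_a}$ changes a width $A$ into $(A^{-1}+it\Pi_a)^{-1}$. Equation (9) gives $\limsup_{t\to\infty}\|e\|\le\delta$.

We have $e^{itT_a}Xe^{-itT_a}=X-it\nabla_{X_a}$. Together with (B) and the conservation of $\|H\Psi\|$, this gives

$$
\limsup_{t\to\infty}\big(\|e\|_{H^2}+t^{-2}\||X|^2e\|\big)\le C,
$$

with $C$ independent of $\delta$. Now use the interpolation inequalities

$$
\|e\|_{H^1}^2\le\|e\|\,\|e\|_{H^2},\qquad \||X|e\|^2\le\|e\|\,\||X|^2e\|.
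$$

They give $\|e\|_t\le C\sqrt\delta$ beyond some time $t_0$, and we choose $\delta$ so that this is at most $\epsilon$.

On $[0,t_0]$, the exact orbit is compact in the norm $\|\cdot\|_0$. Finitely many constant Gaussians therefore approximate it within $\epsilon$. Applying $\mathcal A$ does not increase the error. This proves Theorem 2.

To obtain the Jacobi-coordinate form of Ref. [3], project onto the exact center-of-mass packet. This projection fixes $\Psi(t)$, is uniformly bounded in $\|\cdot\|_t$, and maps each Gaussian to a single Gaussian.

### 6.2 Slater determinants

Choose a component $F_{a,E}$ of norm $\beta>0$, with $k$ clusters and no single atom. Every cluster contains both spins, since same-spin particles do not interact.

Take a unit vector $G\in C_c^\infty$ within $\beta/4$ of $F_{a,E}/\beta$, and put $G_t=e^{-itT_a}G$. By (A), $|\langle G_t,\Psi(t)\rangle|\ge\beta/2$ for all large $t$.

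Equation (16) gives $|G_t|\le Ct^{-k}$, and $G_t$ is supported in $|X^a|\le C$. Fixing the positions of either spin species therefore confines the other to a set of bounded volume. By Schur's test, $G_t$ has operator norm at most $Ct^{-k}$ as a kernel between the two species.

A sum $\Phi$ of $N_d$ determinants has rank at most $N_d$ as such a kernel. Its trace norm is at most $\sqrt{N_d}\,\|\Phi\|$. If $\|\Phi-\Psi(t)\|\le\beta/4$, then

$$
\beta/4\le|\langle G_t,\Phi\rangle|\le Ct^{-k}\sqrt{N_d}.
$$

This proves Theorem 3(b).

### 6.3 Permutation sums

We use the double-coset method of nuclear cluster theory [16]. Let $\mathfrak S=S_n\times S_n$, and let $\mathfrak S_a$ be the stabilizer of $a$.

After antisymmetrization, one partition from each $\mathfrak S$-orbit suffices. Its basis functions $f_a$ can be chosen antisymmetric under $\mathfrak S_a$. For $O=1$ or $O=H-i\partial_t$, the summand of

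$$
\sum_{s\in\mathfrak S}{\rm sgn}(s)\,\langle f_a,O\,sf_b\rangle
$$

is then constant on each double coset $\mathfrak S_as\mathfrak S_b$. If $a$ or $b$ equals $o$, there is one double coset.

Otherwise, draw the pairs of $a$ and $sb$ as edges of two colors on the spin-labeled particles. Double cosets correspond to isomorphism classes of these graphs. Each component is an alternating path or cycle. For each number of vertices there are two types of path and at most one type of cycle.

The number of classes is therefore at most the coefficient of $z^N$ in $\prod_{m\ge1}(1-z^m)^{-3}$. For any $\tau>0$, this coefficient is bounded by

$$
e^{\tau N}\prod_{m\ge1}(1-e^{-\tau m})^{-3}\le\exp\Big(\tau N+\frac{\pi^2}{2\tau}\Big).
$$

Choosing $\tau=\pi/\sqrt{2N}$ proves Proposition 4. For two fully paired partitions only cycles occur, and the classes are the integer partitions of $n$.

## 7. Conclusion and Outlook

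Suppressing equal cluster velocities makes the variational couplings integrable, so a finite basis freezes out as the exact system does. This gives convergence of the cloud shape and the molecule yields over the whole expansion, for every even $N$. A convergence rate for the trapped ground state would require quantitative regularity of the outgoing amplitudes $F_a$. The basis sizes needed in practice for $N=8$–$14$ remain to be determined.
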